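\documentclass[aps,pra,amsmath,preprint,amssymb]{revtex4-1}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\vect}[1]{\mathbf{#1}}

\begin{document}
\title{Cubic growth of the artificial magnetic field induced by evanescent waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neutral atoms that follow a dressed state adiabatically move as charges in a magnetic field. An evanescent wave induces such a field, but its flux, i.e. the field integrated over the distance from the prism, is at most one photon momentum $\hbar K$ for a two-level atom and $(N-1)\hbar K$ for a ladder of $N$ levels. Here, we determine how large the flux can be for arbitrary static couplings of $N$ levels. We show that the answer is of order $N^3\hbar K$: an explicit scheme approaches $N^3\hbar K/108$ in the lowest dressed state, and no dressed state can exceed $4N^3\hbar K$. A second scheme gives about $N^2\hbar K/8$ with a relative energy gap of order $N^{-2}$, which is the largest order possible for the lowest dressed state at this flux. We also analyze atoms confined to a plane parallel to the surface. There the largest mean field is of order $N^3\hbar K^2$, and the spacing of nearly flat Landau levels can grow as $N^2$, whereas in multilevel optical flux lattices it grows as $N$. The last result does not rely on the adiabatic approximation.
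\end{abstract}

\maketitle

\section*{Introduction}

Quantum Hall physics with cold atoms requires strong artificial magnetic fields. The flux fixes how many vortices or Landau orbitals fit in a cloud, and the flux density sets the energy scale of correlated states. One way to create such a field is to let atoms follow a position-dependent dressed state, whose Berry phase \cite{berry} acts as an Aharonov-Bohm phase \cite{dalibard,goldman}.

Mochol and Sacha \cite{mochol} proposed to use the steep gradient of an evanescent wave for this purpose, see also \cite{lembessis,sachdeva}. They found that, for a two-level atom, the integral of the field over the distance from the prism is at most the photon momentum $\hbar K$. Their three-level scheme gives twice this value. Because the flux is so limited, their estimate for three rows of vortices requires an angle of incidence within $10^{-5}$~rad of the critical angle.

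More internal levels give more flux. In Raman ladders \cite{lin,cui} the gain is linear in the number of levels $N$. Optical flux lattices \cite{cooper} have a mean field of order $\hbar K^2$, as do their recent dark-state and ideal-band versions \cite{dark,sommer}. The $N$-level lattices of Cooper and Moessner \cite{moessner}, see also \cite{cd}, have a nearly uniform field $\sqrt3N\hbar K^2/(4\pi)$. These lattices are Hofstadter models in reciprocal space, which also have bands with Chern numbers of order $N$ \cite{tknn}. Fields of order $N^2\hbar K^2$ are therefore implicit in that family, and we know of no static scheme with faster growth. For the equivalent problem of large Chern numbers at a fixed hopping range, there are constructions linear in the number of orbitals \cite{yang} and sharp bounds for a family of two-orbital models \cite{cortes}.

In the present article we show that the largest flux which evanescent waves can induce in a dressed state grows as $N^3$. We first derive two upper limits, one set by the number of levels and the other by the energy gap. Then we construct schemes that reach each limit up to a numerical factor. In both schemes the evanescent decay is the only source of the dependence on the distance from the prism, and the penetration depth is arbitrary. Finally, we apply the same methods to atoms moving parallel to the surface.

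\section*{Results}

\noindent
{\bf Adiabatic motion of multilevel atoms.}
The prism fills the half-space $z<0$ and the motion along $y$ is frozen. Let $w=e^{-z/d}$. Within the rotating wave approximation, $N$ long-lived levels are described by a Hermitian matrix
\be
H(x,w)=H_0(x)+wH_1(x)+w^2H_2(x).
\label{class}
\ee
The first term contains detunings, microwave couplings and beams that propagate in the vacuum along the surface. An evanescent wave with penetration depth $d$ contributes to $H_1$ by one-photon transitions and to $H_2$ by light shifts. Light shifts in $H_1$ are produced by a wave with penetration depth $2d$. Each $H_l(x)$ is a finite sum of plane waves $e^{iqx}$ with $|q|\le K$ and with a common period $\Lambda$, which may be arbitrarily long. We regard the matrix elements as independently adjustable and neglect spontaneous emission.

Let $|\chi\ra$ be a normalized eigenvector of $H$ whose eigenvalue $E$ is non-degenerate for all $x$ and $0\le w\le1$. Multiplying $H$ by a large constant enlarges the gaps without changing $|\chi\ra$, so the motion can in principle be made adiabatic. The vector potential is $\vect A=i\hbar\la\chi|\nabla\chi\ra$ and the field along $y$ is
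\be
B=\partial_zA_x-\partial_xA_z=2\hbar\,{\rm Im}\la D_x|D_z\ra,\qquad
|D_a\ra=(1-|\chi\ra\la\chi|)\,|\partial_a\chi\ra .
\label{field}
\ee
We study the flux per unit length of the surface,
\be
\Phi=\left|\int_0^\infty\overline{B}\,dz\right|
=2\hbar\left|\int_0^1\overline{{\rm Im}\la D_x|D_w\ra}\,dw\right|,
\label{flux}
\ee
where the bar denotes the average over $x$.

Suppose first that every transition is driven by one running wave, and that the wave numbers add up to zero around every closed loop of transitions. This covers Raman ladders and both schemes of Ref.~\cite{mochol}. Then $H(x,w)=e^{i\hat qx}H(0,w)e^{-i\hat qx}$, where $\hat q$ is diagonal and its entries on a connected set of levels differ by at most $(N-1)K$. One can take $\vect A$ independent of $x$ with $A_x=-\hbar\la\chi|\hat q|\chi\ra$, and therefore
\be
\Phi\le(N-1)\hbar K.
\label{ladder}
\ee
Loops with a net momentum transfer remove this restriction. Our main result is that the supremum $\Phi_{\max}$ of the flux over all matrices (\ref{class}) satisfies
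\be
2\lfloor N/6\rfloor^3\,\hbar K\;\le\;\Phi_{\max}\;\le\;4N(N-1)^2\,\hbar K,
\label{main}
\ee
and that the lower bound holds already for the lowest dressed state.

\noindent
{\bf Upper limits on the flux.}
Let $|a\ra$ be a random vector with independent standard complex Gaussian components, and let $Z_a$ be the number of zeros of $\la a|\chi\ra$ in the region $0\le x<\Lambda$, $z>0$. By Sard's theorem, the Jacobian of $\la a|\chi\ra$ is almost surely nonzero at all these zeros. According to the Kac-Rice formula \cite{azais}, their mean density is the probability density of $\la a|\chi\ra$ at zero, which is $1/\pi$, times the mean modulus of the Jacobian conditioned on $\la a|\chi\ra=0$. Under this condition the Jacobian is ${\rm Im}\la D_x|a\ra\la a|D_z\ra$ and its mean is $B/(2\hbar)$. Hence
\be
\int_0^\Lambda\! dx\int_0^\infty\! dz\,|B|\le2\pi\hbar\;\mathbb{E}Z_a .
\label{rice}
\ee

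To bound $Z_a$, add a constant to $H$ so that $E>0$, take a second independent vector $|b\ra$, and consider the equations
\be
\det(E-H)=0,\qquad \la a|{\rm adj}(E-H)|b\ra=0,\qquad \la b|{\rm adj}(E-H)|a\ra=0
\label{system}
\ee
for the unknowns $\zeta=e^{2\pi ix/\Lambda}$, $w$ and $E$. Here adj denotes the adjugate matrix. At a non-degenerate eigenvalue, ${\rm adj}(E-H)$ is a nonzero multiple of $|\chi\ra\la\chi|$. Thus every zero of $\la a|\chi\ra$ or of $\la b|\chi\ra$ solves (\ref{system}), and these two sets of zeros are almost surely disjoint. Each such solution is isolated also among the complex ones. Indeed, the first equation determines $E$ locally as an analytic function of $x$ and $w$. The other two functions are complex conjugates for real arguments, so their Jacobian is $-2i$ times the nonzero real Jacobian of the first of them.

We now use Bernstein's theorem \cite{bernstein}, which was applied to two-band Chern numbers in Ref.~\cite{cortes}. It implies that three Laurent polynomials in three variables, with exponents in the multiples $n_1\mathcal P$, $n_2\mathcal P$, $n_3\mathcal P$ of a convex body $\mathcal P$, have at most $6n_1n_2n_3\,{\rm Vol}\,\mathcal P$ isolated common zeros with nonzero coordinates. The exponents in the entries of $E-H$ lie in the pyramid with apex $(0,0,1)$ and base $[-p,p]\times[0,2]\times\{0\}$, where $p=K\Lambda/(2\pi)$. Its volume is $4p/3$, so $Z_a+Z_b\le8pN(N-1)^2$. Since $\mathbb EZ_a=\mathbb EZ_b$, Eq.~(\ref{rice}) gives the upper bound in (\ref{main}).

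If the dressed energy $E$ is constant, as for a dark state, only the last two equations in (\ref{system}) and the unknowns $\zeta,w$ remain. The two-variable form of the theorem gives $Z_a+Z_b\le2\cdot4p(N-1)^2$, and so
\be
\Phi\le4(N-1)^2\hbar K\qquad\mbox{if $E$ is constant}.
\label{darkbound}
\ee

The second limit concerns the lowest dressed state. Let $G$ be the minimum of the gap above it and $V$ the maximum of $\|H\|$. We use a sum rule, in the spirit of the bound on topological gaps in Ref.~\cite{onishi}. Second order perturbation theory gives $\partial_a^2E=\la\chi|\partial_a^2H|\chi\ra-2\la D_a|(H-E)|D_a\ra$, so that
\be
2G\,\|D_a\|^2\le\la\chi|\partial_a^2H|\chi\ra-\partial_a^2E .
\label{sumrule}
\ee
Bernstein's inequality for trigonometric polynomials gives $\|\partial_x^2H\|\le K^2V$. Expressing a quadratic polynomial by its values at $w=0,\frac12,1$ gives $\|\partial_w^2H\|\le16V$ and $|\partial_wE|\le\|\partial_wH\|\le8V$. Averaging (\ref{sumrule}) over $x$ for $a=x$, and integrating it over $w$ for $a=w$, we obtain
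\be
\overline{\|D_x\|^2}\le\frac{K^2V}{2G},\qquad \int_0^1\|D_w\|^2dw\le\frac{16V}{G}.
\label{metric}
\ee
The first inequality holds on each line of constant $w$, with the minimal gap on that line in place of $G$. The Cauchy-Schwarz inequality applied to (\ref{flux}) now yields, for any $N$,
\be
\Phi\le4\sqrt2\;\frac VG\;\hbar K.
\label{gapbound}
\ee

\noindent
{\bf Chains of auxiliary levels.}
Our constructions use two tools. The first is the standard elimination of high-lying levels. Divide the levels into a core and an auxiliary part, and let
\be
H=\begin{pmatrix}h&sC^\dagger\\ sC&s^2\Delta\end{pmatrix},\qquad
F(E)=h-C^\dagger(\Delta-E/s^2)^{-1}C,
\label{schur}
\ee
where $h$, $C$ and $\Delta>0$ are smooth functions on a compact domain. Let $E$ lie below the spectrum of $s^2\Delta$. Completing the square in the quadratic form of $H-E$ shows that $H-E$ and $F(E)-E$ have equally many negative eigenvalues and equally many zero eigenvalues. The eigenvectors of $H$ are $\left(\psi,-s^{-1}(\Delta-E/s^2)^{-1}C\psi\right)$ with $F(E)\psi=E\psi$, and the squared norm of their auxiliary part is $-\la\psi|F'(E)|\psi\ra$.

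Suppose that the lowest eigenvalue of $h-C^\dagger\Delta^{-1}C$ is non-degenerate everywhere. Then the same is true of $H$ for large $s$. By the implicit function theorem, the projector on the lowest state is smooth in the position and in $1/s$, including $1/s=0$. Consequently, its flux converges to the flux of the lowest state of $h-C^\dagger\Delta^{-1}C$.

The second tool multiplies a momentum transfer by $M\ge2$ at the cost of $M-1$ levels. This idea underlies multiphoton lattices \cite{ritt} and lattices of cyclically coupled levels \cite{anderson}. We use it in the form of Kitaev's clock Hamiltonian \cite{kitaev}. Let $|a\ra$ and $|b\ra$ now be fixed, not necessarily normalized, vectors of the core. We add levels with amplitudes $v_1,\dots,v_{M-1}$, and we add to the energy the quadratic form
\be
t\sum_{m=1}^M\left|v_m-e^{i\vect q\cdot\vect r}v_{m-1}\right|^2,\qquad
v_0\equiv\sqrt{M/t}\,\la a|\psi\ra,\quad v_M\equiv\sqrt{M/t}\,\la b|\psi\ra .
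\label{chain}
\ee
It contains only constants and the running waves $e^{\pm i\vect q\cdot\vect r}$. For $0<m<M$ write $v_m=f_m+g_m$, where
\be
f_m=\left(1-\frac mM\right)e^{im\vect q\cdot\vect r}v_0+\frac mM\,e^{i(m-M)\vect q\cdot\vect r}v_M.
\label{interp}
\ee
In the variables $e^{-im\vect q\cdot\vect r}v_m$, Eq.~(\ref{chain}) is the energy of a discrete string and (\ref{interp}) is the linear interpolation between its ends. Therefore (\ref{chain}) equals
\be
\left|\la b|\psi\ra-e^{iM\vect q\cdot\vect r}\la a|\psi\ra\right|^2+\la g|T|g\ra,
\label{chain2}
\ee
where $T$ describes the string with fixed ends. Its lowest eigenvalue is $4t\sin^2[\pi/(2M)]$. This, and convexity applied to (\ref{interp}), give
\be
T\ge\frac{4t}{M^2},\qquad \|f\|^2\le\frac{M^2}{2t}\left(|\la a|\psi\ra|^2+|\la b|\psi\ra|^2\right).
\label{chain3}
\ee
With $t=s^2$ the chain has the form (\ref{schur}). For $t\to\infty$ it thus adds to the core exactly the first term of (\ref{chain2}).

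\noindent
{\bf Cubic flux in an evanescent wave.}
We prove the lower bound in (\ref{main}) by coupling a doublet $|\pm\ra$ to three groups of levels. The sizes of the groups add, but their effects on the flux multiply. Chains make the energy of the doublet oscillate with the phase $X=MKx$. A group of $L$ levels converts this energy into a coupling that changes sign $2L$ times in every period of $X$. Another $L$ levels, shifted by the evanescent wave, produce a coupling that changes sign $L$ times along $z$.

We start with the effective Hamiltonian $\boldsymbol\Omega\cdot\boldsymbol\sigma$ that we want for the doublet, where $\boldsymbol\sigma$ are the Pauli matrices. Let $L$ be even and $u=\cos X$. Choose points $-1<u_1<\dots<u_L<1$ and $1/e<w_1<\dots<w_L<1$, and define
\be
\Omega_1=\eta\,\frac{\prod_i(u-u_i)}{Q(u)},\qquad
\Omega_2=\frac{\prod_k(w-w_k)}{R(w)},\qquad
\Omega_3=\sin X+\frac{P(u)}{Q(u)}-\frac{S(w)}{R(w)}.
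\label{omega}
\ee
Here $\eta>0$ is small, and $Q(u)=\prod_{l=1}^L(l+1-u)$ and $R(w)=\prod_{l=1}^L(l+w)$ are positive. The polynomials $P$ and $S$ have degree less than $L$ and are fixed by $P(u_i)=(-1)^iQ(u_i)$ and $S(w_k)=(-1)^kR(w_k)$.

The function $\Omega_1+i\Omega_2$ vanishes only at $X=\pm\arccos u_i$, $w=w_k$. At these points
\be
\Omega_3=\sin X+(-1)^i-(-1)^k,\qquad
{\rm sgn}\left(\partial_X\Omega_1\,\partial_w\Omega_2\right)=-(-1)^{i+k}\,{\rm sgn}(\sin X),
\label{signs}
\ee
and the second quantity is the winding number of the zero. Since $0<|\sin X|\le1$ there, $\Omega_3\ne0$. The doublet is therefore split everywhere.

We find the flux by the usual signed count of zeros \cite{sticlet}. If $\vartheta$ and $\varphi$ are the spherical angles of $\boldsymbol\Omega$, the lower state is $\left(e^{-i\varphi}\sin\frac\vartheta2,-\cos\frac\vartheta2\right)$ and $\vect A=\hbar\sin^2\frac\vartheta2\,\nabla\varphi$. This potential is singular only at the zeros with $\Omega_3<0$. Its circulation around such a zero is $2\pi\hbar$ times the winding number. If $i+k$ is odd, the two zeros $X=\pm\arccos u_i$ have the same sign of $\Omega_3$ and opposite windings, so together they contribute nothing. If $i+k$ is even, only the zero with $\sin X<0$ is singular, and its winding is $+1$. There are $L^2/2$ such pairs $(i,k)$. On the lines $w=0$, $1/e$ and $1$ we have $\Omega_2\ne0$, so $\partial_X\varphi=O(\eta)$. By Stokes' theorem, as $\eta\to0$ one period of $X$ carries $L^2/2$ flux quanta $2\pi\hbar$, all within the layer $0<z<d$.

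Next we realize (\ref{omega}). Decomposition into partial fractions gives
\be
\boldsymbol\Omega=(0,0,\sin X)+\vect c_0+\sum_{l=1}^L\left(\frac{\vect c_l}{l+1-\cos X}+\frac{\vect c_l'}{l+w}\right)
\ee
with constant real vectors $\vect c_0$, $\vect c_l$, $\vect c'_l$. The matrix $|\vect c_l|-\vect c_l\cdot\boldsymbol\sigma$ is non-negative and has rank at most one, so it equals $|e_l\ra\la e_l|$ for some vector $|e_l\ra$ of the doublet. Define $|e_l'\ra$ from $\vect c'_l$ in the same way. We introduce $2L$ levels $|l\ra$, $|l'\ra$ and take
\bea
H&=&s^2\cos X\;\Pi+\sin X\;\sigma_3+\vect c_0\cdot\boldsymbol\sigma
+s^2\sum_{l=1}^L\Big[(l+1)|l\ra\la l|+\mu(l+w)|l'\ra\la l'|\Big]\cr
&&+\,s\sum_{l=1}^L\Big[|l\ra\la e_l|+\sqrt\mu\,|l'\ra\la e'_l|+{\rm h.c.}\Big],
\label{cubicH}
\eea
where $\Pi$ projects on the doublet and $\mu>1$. Subtracting $s^2\cos X$ times the identity does not change the eigenvectors, and it brings (\ref{cubicH}) to the form (\ref{schur}). For $s\to\infty$ the doublet is described by
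\be
\sin X\;\sigma_3+\vect c_0\cdot\boldsymbol\sigma-\sum_{l=1}^L\left(\frac{|e_l\ra\la e_l|}{l+1-\cos X}+\frac{|e'_l\ra\la e'_l|}{l+w-\mu^{-1}\cos X}\right).
\ee
For $\mu\to\infty$ this matrix converges, together with its derivatives, to $\boldsymbol\Omega\cdot\boldsymbol\sigma$ plus a scalar.

Equation~(\ref{cubicH}) still contains the wave number $MK$, but only in two matrix elements,
\be
\la\pm|H|\pm\ra={\rm const}+s^2\cos X\pm\sin X={\rm const}'+\rho\left|1-e^{i(X-X_\pm)}\right|^2,
\ee
where $2\rho=\sqrt{s^4+1}$ and $X_\pm$ are constant phases. Each of them is produced by one chain (\ref{chain}) with $\vect q=K\hat x$, $|b\ra=\sqrt\rho\,|\pm\ra$ and $|a\ra=e^{iX_\pm}|b\ra$. For $M=1$ no chain is needed. The resulting matrix belongs to the class (\ref{class}) and has $N=2+2L+2(M-1)$ levels.

Choose, in this order, $\eta$ small and $\mu$, $s$, $t$ large. The lowest dressed state is then non-degenerate, and its flux per period $2\pi/(MK)$ is as close to $L^2/2$ quanta as we wish. For $L=2M$ we have $N=6M$ and
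\be
\Phi\to\frac{ML^2}{2}\,\hbar K=\frac{N^3}{108}\,\hbar K .
\label{cubic}
\ee
For other $N$ the remaining levels are left uncoupled at a high energy. This completes the proof of (\ref{main}). The mean field in the layer $0<z<d$ approaches $N^3\hbar K/(108\,d)$, compared with at most $\hbar K/d$ in the two-level scheme of Ref.~\cite{mochol}.

\noindent
{\bf Quadratic flux with the optimal gap.}
The limits taken above give no useful estimate of the gap. We now describe a scheme whose gap is controlled. It is a ladder in which all rungs share a single chain, so that the momentum $\hbar MK$ is gained many times.

Take rungs $|j\ra$, $j=0,\dots,2J-1$, and let $\nu=(2J-1)(1-w)$. In suitable energy units the core is
\be
h=\sum_{j=0}^{2J-1}(j-\nu)^2|j\ra\la j|-3\delta\sum_{j=1,3,\dots,2J-3}\Big(|j+1\ra\la j|+{\rm h.c.}\Big).
\ee
We attach one chain (\ref{chain}) with $\vect q=K\hat x$, $t=M^2$ and
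\be
|a\ra=\sqrt\delta\sum_{j\ \rm even}|j\ra,\qquad |b\ra=\sqrt\delta\sum_{j\ \rm odd}|j\ra .
\ee
There are $N=2J+M-1$ levels, $H\ge-3\delta$ and $V=O(N^2)$. Throughout this subsection the constants in $O(\cdot)$ are independent of $J$, $M$, $\delta$ and the position. We show that, for all $\delta$ below a numerical constant,
\be
G\ge\frac\delta2,\qquad \Phi=\left[JM+O(\sqrt\delta\,N)\right]\hbar K .
\label{quadratic}
\ee

First we eliminate the chain exactly at a complex energy $|E|\le1/2$. By (\ref{chain2}), the correction to the result at $E=0$ is $-E\la f|T(T-E)^{-1}|f\ra$. By (\ref{chain3}), $T\ge4$, and the correction, as a $2\times2$ matrix in the amplitudes $\la a|\psi\ra$ and $\la b|\psi\ra$, has norm at most $\frac12\cdot\frac87\cdot\frac12=\frac27$. The chain thus adds to $h$ the term
\be
\alpha\Big(|a\ra\la a|+|b\ra\la b|\Big)-\beta\Big(e^{iMKx}|b\ra\la a|+e^{-iMKx}|a\ra\la b|\Big),
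\ee
where $\alpha(E)$ and $\beta(E)$ are analytic, real for real $E$, and differ from 1 by at most $2/7$. Apart from the energies $(j-\nu)^2$, all matrix elements between rungs are then smaller than $5\delta$ in modulus.

In the strip $j\le\nu\le j+1$ we also eliminate all rungs except $j$ and $j+1$. Their energy denominators satisfy
\be
\sum_{i\ne j,j+1}\frac1{|(i-\nu)^2-E|}\le2\sum_{n=1}^\infty\frac2{n^2}<7 .
\ee
The terms of the perturbation series with $n$ intermediate rungs therefore sum to at most $5\delta(35\delta)^n$. For $35\delta<1$ the series converges, and for real $E$ the eliminated block of $H-E$ is positive. We are left with a $2\times2$ matrix $F(E)$, whose diagonal entries are $(j-\nu)^2+O(\delta)$ and $(j+1-\nu)^2+O(\delta)$, and
\be
F_{j+1,j}=\begin{cases}-\delta\beta\,e^{iMKx}+O(\delta^2),& j\ \mbox{even},\\
-\delta\left(3+\beta\,e^{-iMKx}\right)+O(\delta^2),& j\ \mbox{odd}.\end{cases}
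\label{offd}
\ee
Cauchy's estimate gives $F'(E)=O(\delta)$ for $|E|\le0.4$.

For small $\delta$ we have $|F_{j+1,j}|\ge\delta/2$, so for real $E$ the eigenvalues $F_-(E)<F_+(E)$ differ by at least $\delta$. The lowest energy of $H$ is $E_0=F_-(E_0)\le1/4+O(\delta)$. The next one, $E_1$, either exceeds $0.4$ or solves $E_1=F_+(E_1)$. In the latter case $E_1-E_0\ge\delta-O(\delta)(E_1-E_0)$. In both cases the gap is at least $\delta/2$.

The components $\chi_j$ and $\chi_{j+1}$ of the lowest state do not vanish in the strip, and
\be
\frac{\chi_{j+1}}{\chi_j}=-\frac{F_{j+1,j}}{F_{j+1,j+1}-E_0}
\ee
with a positive denominator. In the gauge $\chi_j>0$, the flux through the strip is the difference of $\overline{A_x}$ on its two edges. On the line $\nu=j+1$ we pass to the gauge $\chi_{j+1}>0$. This changes $\overline{A_x}$ by $\hbar$ times the mean gradient of the phase of $\chi_{j+1}/\chi_j$. By (\ref{offd}), the change is $\hbar MK$ for each of the $J$ even values of $j$, and zero for odd $j$. The sum over the strips gives $JM\hbar K$, up to the values of $\overline{A_x}$ on the two outer edges.

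At $\nu=0$ we have $\chi_1/\chi_0=O(\delta)$, and the weight of the eliminated levels is $O(\|F'\|)$. Hence $1-\chi_0^2=O(\delta)$. Since $|\partial_x\chi\ra=-i(A_x/\hbar)|\chi\ra+|D_x\ra$ and $\chi_0$ is real,
\be
|A_x|=\frac{\hbar\,|{\rm Im}\la0|D_x\ra|}{\chi_0}\le\frac{\hbar\sqrt{1-\chi_0^2}}{\chi_0}\,\|D_x\|.
\ee
On this line the gap is at least $0.4-O(\delta)$, so (\ref{metric}) gives $\overline{A_x}=O(\sqrt\delta\,N)\hbar K$. The edge $\nu=2J-1$ is treated in the same way, and (\ref{quadratic}) follows.

For $M=2J$ the leading term of the flux is $(N+1)^2\hbar K/8$. At fixed small $\delta$, the ratio $G/V$ is at least a constant times $N^{-2}$. The scheme therefore saturates (\ref{gapbound}) up to a factor independent of $N$. For $\delta\to0$ it gives $8\hbar K$ with seven levels and $32\hbar K$ with fifteen, where the limit (\ref{ladder}) for ordinary ladders is $6\hbar K$ and $14\hbar K$.

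\noindent
{\bf Cold atoms in a plane parallel to the surface.}
Let the atoms now be confined at a fixed height, and let $H(x,y)$ be periodic with wave vectors $|\vect q|\le K$. This is the setting of optical flux lattices, and the waves may be evanescent or propagating. We write $\overline B$ for the modulus of the field along $z$ averaged over a unit cell. The proofs of the upper limits carry over. The base of the pyramid becomes an ellipse, whose area is $K^2/(4\pi)$ times the area of the cell, and the first inequality in (\ref{metric}) applies to both coordinates. This gives
\be
\overline B\le\tfrac12N(N-1)^2\hbar K^2,\qquad\mbox{and}\qquad \overline B\le\frac VG\,\hbar K^2\quad\mbox{for the lowest state}.
\label{planebounds}
\ee

The cubic order is again attained. Let $L=2M$ and $Y=2MKy$. In (\ref{omega}) replace $\Omega_2$ by $\sin Y$ and $S/R$ by $\cos Y$. The levels $|l'\ra$ are no longer needed. Instead, a chain with $2M$ links, $\vect q=K\hat y$, $|a\ra=(|+\ra+|-\ra)/\sqrt2$ and $|b\ra=(|+\ra-|-\ra)/\sqrt2$ adds the required term $\Pi+\sin Y\,\sigma_2-\cos Y\,\sigma_3$. The zeros of $\Omega_2$ are $Y=0$ and $Y=\pi$, and (\ref{signs}) holds with $\cos Y$ in place of $(-1)^k$. Each $i$ contributes one flux quantum per period of $X$ and $Y$. There are no boundary terms and the flux is quantized. Hence, for large finite $s$ and $t$,
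\be
\overline B=\frac{(N+1)^3}{108\pi}\,\hbar K^2,\qquad N=6M-1 .
\ee
In the language of Ref.~\cite{moessner}, this is a nearest-neighbour model on a square lattice with $N$ orbitals, whose lowest band never touches the others and has a Chern number of modulus $(N+1)^3/54$.

For quantum Hall experiments one needs flat bands as well as a strong field. We show that chains rescale the low-energy spectrum of any flux lattice, with the kinetic energy fully included. Let $h(\vect r)\ge0$ be a periodic coupling of $N_0$ levels with wave vectors $|\vect q|\le K$. Splitting its Fourier coefficients into matrices of rank one, we write
\be
\la\psi|h(\vect r)|\psi\ra=\la\psi|h_c|\psi\ra+\sum_{l=1}^n\left|\la b_l|\psi\ra-e^{i\vect q_l\cdot\vect r}\la a_l|\psi\ra\right|^2
\ee
with a constant matrix $h_c$. Let $H$ consist of the core $M^2h_c$ and of $n$ chains with wave vectors $\vect q_l$, end vectors $M|a_l\ra$, $M|b_l\ra$, and $t=\tau M^4$. It has $N=N_0+n(M-1)$ levels. By (\ref{chain2}), the potential energy is $M^2\la\psi|h(M\vect r)|\psi\ra+\la g|T|g\ra$, where $f$ and $g$ now collect all the chains. Equations (\ref{interp}) and (\ref{chain3}) give
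\be
T\ge4\tau M^2,\qquad \|f\|^2\le\epsilon\|\psi\|^2,\qquad
\|\nabla f\|^2\le2\epsilon\left(\|\nabla\psi\|^2+M^2K^2\|\psi\|^2\right),
\label{forms}
\ee
where $\epsilon=\sum_l(\|a_l\|^2+\|b_l\|^2)/(2\tau)$ does not depend on $M$.

Fix a quasi-momentum for the unit cell of $h(\vect r)$. Let $E_i$ and $\mathcal E_i$ be the ordered eigenvalues of $\vect p^2/(2m)+H(\vect r)$ and of $\vect p^2/(2m)+M^2h(M\vect r)$, where $m$ is the atomic mass, and let $E_R=\hbar^2K^2/(2m)$. Then
\be
\min\left\{\frac{\mathcal E_i}{1+2\epsilon},\,2\tau M^2\right\}\le E_i\le(1+2\epsilon)\,\mathcal E_i+2\epsilon M^2E_R .
\label{bands}
\ee
Both sides follow from the min-max principle. For the upper bound, take $g=0$ and $\psi$ in the span of the first $i$ eigenfunctions of the second operator, and estimate the kinetic energy of $f$ by (\ref{forms}). For the lower bound, take $\psi$ orthogonal to the first $i-1$ of them and drop the kinetic energy of the chains. The energy is then at least $\mathcal E_i\|\psi\|^2+4\tau M^2\|g\|^2$, while the squared norm is at most $(1+2\epsilon)\|\psi\|^2+2\|g\|^2$.

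The substitution $\vect r'=M\vect r$ turns the second operator into $M^2$ times the Hamiltonian of the original lattice. Thus every low-lying isolated band reappears with $M^2$ times as many states per unit area. Its width and its distance from the other bands, divided by $M^2$, are reproduced with an error $O(1/\tau)$ that is uniform in $M$. For example, the lattice of Ref.~\cite{cd}, whose lowest band closely mimics a Landau level, has $N_0=3$ and $n=9$. With $N=9M-6$ levels, both the degeneracy of this band and the gap above it are multiplied by $(N+6)^2/81$.

The same argument without the kinetic energy bounds the local dressed energies. If the lowest eigenvalue of $h(\vect r)$ is non-degenerate, then $G$ is of order $M^2$ for all $\tau$ above a threshold independent of $M$. The quantized flux keeps its value at $\tau\to\infty$, so the mean field is exactly $M^2$ times the original one. At fixed $\tau$ we have $V=O(M^4)$, and the second bound in (\ref{planebounds}) is saturated up to a constant factor.

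\section*{Discussion}

We have found how the artificial magnetic flux induced by evanescent waves can grow with the number of atomic levels. The limit of one photon momentum per transition, met in Ref.~\cite{mochol} and in Raman ladders, holds only while closed loops of transitions transfer no momentum. For general static couplings the largest flux is of order $N^3\hbar K$, and the largest mean field of a flux lattice is of order $N^3\hbar K^2$. If the lowest dressed state has to keep a relative gap of order $N^{-2}$, the optimal growth is quadratic in both geometries. Time-modulated schemes \cite{dynamic,comb} use a different resource and lie outside the class considered here.

The exponents are sharp but the numerical factors are not. The cubic scheme establishes an ultimate limit and is not an experimental proposal, because it needs widely separated energy scales and finely tuned couplings. Moreover, in the cubic schemes and in the ladder with a shared chain, the dressed energy varies in space by much more than the minimal gap. This potential would pin slow atoms, and we make no claim about the vortex structure of a condensate in these schemes. Equation~(\ref{darkbound}) shows that cubic growth is impossible with a constant dressed energy.

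The rescaled flux lattices do not have this drawback, since by (\ref{bands}) they inherit the flat bands of the lattice they are built from. Their cost is a coupling strength of order $N^4E_R$ and separate control of many transitions. Finding an atomic species and a set of beams that provide this control with little photon scattering remains open.

\end{document}
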